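# On Hodge classes with coefficients in an ample line bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective variety in characteristic zero and $L$ an ample line bundle. A section of $L$ on a resolution of a subvariety of codimension $p$ has a class in $H^p(X,\Omega^p_X\otimes L)$. We prove that these classes span exactly the image of $H^p(X,\Omega^p_{X/\mathbb Q}\otimes L)$. In particular, they span the whole group when $X$ is defined over $\overline{\mathbb Q}$. We also determine which Hochschild cohomology classes of degree $\dim X$ act by zero on every complex of coherent sheaves, when the canonical bundle is ample or trivial. In an Appendix we show that a surface with ample canonical bundle is defined over $\overline{\mathbb Q}$ if and only if the normalization of some curve on it obstructs all of its nontrivial first-order deformations.

## 1. Introduction

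A basic problem of algebraic geometry is to decide which cohomology classes come from subvarieties. This paper treats the problem for cohomology with coefficients in a line bundle.

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $k$ of characteristic $0$, and let $L$ be a line bundle. Given a morphism $\pi:W\to X$ from a smooth projective variety of dimension $n-p$, every section $s$ of $\pi^*L$ has a Gysin image
$$\pi_*(s)\in H^p(X,\Omega^p_X\otimes L).$$
We call linear combinations of such classes *algebraic*. For $L=\mathcal O_X$ they form the span of the cycle classes, which is the subject of the Hodge conjecture. We determine the algebraic classes for every $X$, every $p$ and every *ample* $L$.

The case $L=\omega_X$ arises in Hochschild theory. A class $\xi\in HH^i(X)$ acts on each object $E$ of the bounded derived category by an element $\xi_E\in\operatorname{Ext}^i(E,E)$. For $i=2$ this is the obstruction to deforming $E$ along $\xi$ [Low, To]. A nonzero class can act by zero on all objects, as happens on an elliptic curve [C2], so one would like to know the kernel of the action. In degree $n$, Serre duality turns this into a question about traces of maps $E\to E\otimes\omega_X$, much as in Atiyah's proof of Weil's criterion for connections on curves [At]. To our knowledge this kernel had not been determined even for the smooth quintic surfaces in $\mathbb P^3$.

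What answer should one expect for ample $L$? The group $H^p(X,\Omega^p_X\otimes L)$ has no rational structure coming from topology, so there is no evident analogue of Hodge's condition. One might guess that all classes are algebraic.

This guess fails. Let $X\subset\mathbb P^3_{\mathbb C}$ be a quintic whose coefficients are algebraically independent over $\mathbb Q$. The group $H^1(X,\Omega^1_X\otimes\omega_X)$ is dual to $H^1(X,T_X)$ and has dimension $40$. Every first-order deformation of $X$ is obtained by applying a derivation of $\mathbb C$ to the coefficients. It therefore carries along every map from a curve, and this forces all algebraic classes in the group to vanish (see Appendix A.1).

Our main result, Theorem 3.1, says that derivations of the ground field account for the entire failure:

> *For ample $L$, a class in $H^p(X,\Omega^p_X\otimes L)$ is algebraic if and only if it lifts to $H^p(X,\Omega^p_{X/\mathbb Q}\otimes L)$. If $X$ is defined over $\overline{\mathbb Q}$, every class is algebraic.*

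For a smooth quintic with algebraic coefficients, all $40$ dimensions are thus spanned by curves, whatever the Picard number.

The closest earlier work concerns the $K$-theory of cones. The contrast between $\overline{\mathbb Q}$ and $\mathbb C$ for cones over curves appears in the work of Srinivas and of Krishna and Srinivas [Sr, KS]. Cortiñas, Haesemeyer, Walker and Weibel [CHWW] showed that the groups $H^p(X,\Omega^p_{X/\mathbb Q}\otimes L^j)$, $p,j\geq1$, occur in $K_0$ of the affine cone over $X$. Those are statements about modules on a singular cone, whereas we represent the classes by subvarieties and vector bundles on $X$ itself.

Our proof works near the zero section of the total space of $L^{-1}$. We first lift a class to $K_1$ of the infinitesimal neighbourhoods by Goodwillie's theorem, as in the work of Bloch, Esnault and Kerz and of Morrow on deformations of cycle classes [BEK, Mo]. Since the zero section can be contracted, descent for blow-ups [KST] algebraizes the first-order part of the lift. An argument going back to the $K$-theory of endomorphisms of Almkvist and Grayson [Al, Gr] then expresses it through maps $E\to E\otimes L$. The principle that the linear term of such a $K$-class is a trace is familiar from [DM].

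The proof gives no bound on the degrees of the subvarieties. It also says nothing new about the Hodge conjecture itself, because the zero section of a trivial bundle cannot be contracted.

## 2. Algebraic classes and traces of Higgs fields

Throughout, $k$ is algebraically closed of characteristic $0$, varieties are irreducible, and $X$ is smooth and projective of dimension $n\geq1$. Differential forms are taken over $k$ unless indicated otherwise.

### 2.1. Outline

We introduce two ways of producing twisted Hodge classes, from subvarieties and from complexes of sheaves, and record their elementary properties. The four lemmas of this section are proved in Appendix B.

### 2.2. Algebraic classes

For a line bundle $L$ put
$$\mathsf H^p(X,L)=H^p(X,\Omega^p_X\otimes L),\qquad \mathsf H(X,L)=\bigoplus_{p=0}^n\mathsf H^p(X,L).$$
By Serre duality, $\mathsf H^p(X,L)$ is dual to $\mathsf H^{n-p}(X,L^{-1})$. Let $W$ be smooth and projective of dimension $n-p$. For $\pi:W\to X$ and $s\in H^0(W,\pi^*L)$, the class $\pi_*(s)$ is characterized by
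$$\int_X\pi_*(s)\cup\eta=\int_W s\cdot\pi^*\eta,\qquad \eta\in \mathsf H^{n-p}(X,L^{-1}).$$
Let $\mathsf A^p(X,L)$ be the $k$-span of these classes, and set $\mathsf A(X,L)=\bigoplus_p\mathsf A^p(X,L)$. Serre duality on $W$ gives
$$\mathsf A^p(X,L)^\perp=\{\eta\mid \pi^*\eta=0\text{ in }\mathsf H^{n-p}(W,\pi^*L^{-1})\text{ for all such }\pi\}.\tag{2.1}$$

**Lemma 2.1.** *(1) Let $g:X'\to X$ be a generically finite surjection of smooth projective varieties. A class $\gamma\in\mathsf H(X,L)$ is algebraic if $g^*\gamma$ is.*

*(2) If $s\in H^0(X,L)$ and $c$ is a polynomial over $k$ in first Chern classes of very ample line bundles, then $s\cdot c$ is algebraic.*

### 2.3. Traces

A *Higgs complex* is an object $E\in D^b(X)$ with a morphism $\phi:E\to E\otimes L$ in $D^b(X)$. It is a *Higgs bundle* if $E$ is a vector bundle. Using the Atiyah class $\operatorname{at}(E):E\to E\otimes\Omega^1_X[1]$, put
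$$\operatorname{ch}_p(E,\phi)=\frac1{p!}\operatorname{tr}\big(\phi\circ\operatorname{at}(E)^p\big)\in\mathsf H^p(X,L),\qquad \operatorname{ch}(E,\phi)=\sum_p\operatorname{ch}_p(E,\phi).$$
These classes commute with pullback. We choose the sign of the Atiyah class so that $\operatorname{ch}(M,s)=s\,e^{c_1(M)}$ for a line bundle $M$ and $s\in H^0(X,L)$.

Let $\mathsf T(X,L)$ be the set of all the classes $\operatorname{ch}(E,\phi)$. It is a subspace of $\mathsf H(X,L)$, since one can form direct sums and rescale $\phi$.

**Lemma 2.2.** *(1) If $E^\bullet$ is a bounded complex of vector bundles and $\phi$ is a chain map, then $\operatorname{ch}(E^\bullet,\phi)=\sum_i(-1)^i\operatorname{ch}(E^i,\phi^i)$.*

*(2) If a Higgs bundle has a $\phi$-invariant filtration by subbundles, its class is the sum of the classes of the graded pieces.*

**Lemma 2.3.** *For every Higgs bundle $(E,\phi)$ there is a generically finite surjection $g:X'\to X$, with $X'$ smooth and projective, such that $g^*E$ has a $g^*\phi$-invariant filtration whose graded pieces are line bundles.*

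### 2.4. Spectral covers

Consider the total spaces of $L$ and $L^{-1}$:
$$N=\operatorname{Spec}_X\bigoplus_{j\geq0}L^{-j},\qquad Y=\operatorname{Spec}_X\bigoplus_{j\geq0}L^{j}.$$
We write $\nu$ for both projections to $X$. There are tautological sections $z$ of $\nu^*L$ on $N$ and $w$ of $\nu^*L^{-1}$ on $Y$. The relation $zw=1$ identifies the complements of the two zero sections and glues $N$ and $Y$ into a $\mathbb P^1$-bundle over $X$.

A coherent sheaf $E$ with a map $\phi:E\to E\otimes L$ is the same as a coherent sheaf $F$ on $N$ whose support is finite over $X$ (cf. [BNR]). Here $E=\nu_*F$, the map $\phi$ is multiplication by $z$, and there is an exact sequence
$$0\to\nu^*(E\otimes L^{-1})\xrightarrow{\ z-\phi\ }\nu^*E\to F\to0.\tag{2.2}$$
A *spectral divisor* is a subscheme $Z\subset N$ given by an equation
$$z^r+a_1z^{r-1}+\dots+a_r=0,\qquad a_j\in H^0(X,L^j).\tag{2.3}$$
It is finite and flat over $X$.

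**Lemma 2.4.** *(1) If $Z$ is a spectral divisor, every object of $D^b(\operatorname{Coh}Z)$ is represented by a bounded complex of coherent sheaves whose direct images on $X$ are locally free.*

*(2) If $L$ is semiample, every Higgs complex is isomorphic to a bounded complex of Higgs bundles.*

## 3. Main results

### 3.1. Setting and notation

The sheaf of absolute differentials fits into an exact sequence
$$0\to\Omega^1_{k/\mathbb Q}\otimes_k\mathcal O_X\to\Omega^1_{X/\mathbb Q}\to\Omega^1_X\to0.\tag{3.1}$$
Put
$$\mathsf Q^p(X,L)=\operatorname{im}\big(H^p(X,\Omega^p_{X/\mathbb Q}\otimes L)\to\mathsf H^p(X,L)\big),\qquad \mathsf Q(X,L)=\bigoplus_p\mathsf Q^p(X,L).$$
We say that $X$ is *defined over $\overline{\mathbb Q}$* if it is the base change of a variety over $\overline{\mathbb Q}\subset k$. In that case (3.1) splits, so $\mathsf Q(X,L)=\mathsf H(X,L)$ for every $L$.

### 3.2. The main theorem

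**Theorem 3.1.** *(1) If $L$ is semiample, then*
$$\mathsf A(X,L)=\mathsf T(X,L)\subset\mathsf Q(X,L),$$
*and every element of $\mathsf T(X,L)$ is the class of a Higgs bundle.*

*(2) If $L$ is ample, then*
$$\mathsf A(X,L)=\mathsf T(X,L)=\mathsf Q(X,L).$$

Together with (2.1) this gives:

**Corollary 3.2.** *Let $X$ be defined over $\overline{\mathbb Q}$ and let $L$ be ample. Then every class in $H^p(X,\Omega^p_X\otimes L)$ is algebraic. Dually, every nonzero class in $H^q(X,\Omega^q_X\otimes L^{-1})$ has nonzero pullback to some smooth projective variety of dimension $q$ mapping to $X$.*

### 3.3. Implications for Hochschild cohomology

Since $\wedge^{n-q}T_X\cong\Omega^q_X\otimes\omega_X^{-1}$, the Hochschild–Kostant–Rosenberg isomorphism in degree $n$ reads
$$HH^n(X)\cong\bigoplus_qH^q(X,\wedge^{n-q}T_X)\cong\mathsf H(X,\omega_X^{-1}).$$
This space is dual to $\mathsf H(X,\omega_X)$. We write $\eta_q\in\mathsf H^q(X,\omega_X^{-1})$ for the components of $\xi\in HH^n(X)$.

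**Theorem 3.3.** *Suppose that $\omega_X$ is semiample. For $\xi\in HH^n(X)$ the following are equivalent:*

1. *$\xi_E=0$ for every $E\in D^b(X)$;*
2. *$\xi_E=0$ for every vector bundle $E$;*
3. *for each $q$, the class $\eta_q$ pulls back to zero on every smooth projective variety of dimension $q$ mapping to $X$.*

*If $\omega_X$ is trivial, these $\xi$ form the annihilator of the classes of algebraic cycles. If $\omega_X$ is ample, they form the annihilator of $\mathsf Q(X,\omega_X)$. In particular, if $\omega_X$ is ample and $X$ is defined over $\overline{\mathbb Q}$, then $HH^n(X)\to\operatorname{Ext}^n(E,E)$ is injective for some vector bundle $E$.*

## 4. Proofs

We drop $(X,L)$ from the notation when it is clear.

### 4.1. Proof of Theorem 3.1(1)

By Lemmas 2.4(2) and 2.2(1), every element of $\mathsf T$ is an alternating sum of classes of Higgs bundles. After absorbing the signs into the Higgs fields and forming a direct sum, it becomes the class of a single Higgs bundle $(E,\phi)$.

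The Atiyah class of $E$ lifts to $H^1(X,\mathcal End(E)\otimes\Omega^1_{X/\mathbb Q})$, by differentiating the transition matrices over $\mathbb Q$. Hence $\mathsf T\subset\mathsf Q$.

Choose $g$ as in Lemma 2.3. Let $M_i$ be the graded pieces, and let $s_i\in H^0(X',g^*L)$ be the Higgs fields induced on them. Lemma 2.2(2) gives
$$g^*\operatorname{ch}(E,\phi)=\sum_is_i\,e^{c_1(M_i)}.$$
Every line bundle is a difference of two very ample ones, so Lemma 2.1 shows that $\mathsf T\subset\mathsf A$.

We prove $\mathsf A^p\subset\mathsf T$ by descending induction on $p$. Take $\pi:W\to X$ with $\dim W=n-p$ and a section $s$ of $\pi^*L$, and put $V=\pi(W)$. Recall that for a vector bundle $G$ on $X$ and a closed subset $V'$,
$$H^j_{V'}(X,G)=0\quad\text{for }j<\operatorname{codim}V'.\tag{4.1}$$
The Gysin map is induced by a morphism $R\pi_*\mathcal O_W\to\Omega^p_X[p]$ obtained from the trace of Grothendieck duality [Ha]. Its source is supported on $V$, so $\pi_*(s)$ lifts canonically to $H^p_V(X,\Omega^p_X\otimes L)$. If $\operatorname{codim}V>p$, then $\pi_*(s)=0$ by (4.1). We may therefore assume $\operatorname{codim}V=p$.

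Let $E=\pi_*\mathcal O_W$, and let $\phi$ be multiplication by $s$. The complex $R\mathcal Hom(E,E)$ is supported on $V$, so $\operatorname{ch}_j(E,\phi)$ lifts canonically to $H^j_V(X,\Omega^j_X\otimes L)$. In particular it vanishes for $j<p$. We claim that
$$\operatorname{ch}_p(E,\phi)=\pm\pi_*(s).\tag{4.2}$$

By (4.1), the two lifts to $H^p_V$ can be compared on any open set $U$ meeting $V$. Choose $U$ affine and so small that the following hold:

- $L|_U$ is trivial;
- $V\cap U$ is smooth and is cut out by a regular sequence $x_1,\dots,x_p$;
- $\pi^{-1}(U)\to V\cap U$ is finite étale, and $E|_U$ is free of rank $r$ over $V\cap U$.

Let $[V]$ be the local fundamental class, that is, the generalized fraction with numerator $dx_1\cdots dx_p$ and denominators $x_1,\dots,x_p$. Over $U$ the Gysin map is the trace of the étale cover followed by the Gysin map of the embedding. It sends $s$ to $\pm\operatorname{Tr}(s)[V]$.

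On the other hand, $E|_U$ is resolved by $K\otimes\mathcal O_U^r$, where $K=\mathcal O_U[\theta_1,\dots,\theta_p]$ is the Koszul complex with differential $\sum x_i\partial_{\theta_i}$. The map $\phi$ is represented by $1\otimes S$, where $S$ lifts the matrix of $s$. The Atiyah class is represented by $\pm\sum dx_i\,\partial_{\theta_i}$. Thus the class with supports equals $\operatorname{tr}(S)\operatorname{ch}_p(K)$. By the standard formula $\operatorname{ch}_p(K)=\pm[V]$ [ALJ], this is again $\pm\operatorname{Tr}(s)[V]$. This proves (4.2).

Since $\mathsf T\subset\mathsf A$, the components $\operatorname{ch}_j(E,\phi)$ with $j>p$ lie in $\mathsf A^j$, and hence in $\mathsf T$ by induction. Subtracting them from $\operatorname{ch}(E,\phi)$ gives $\pi_*(s)\in\mathsf T$. ∎

### 4.2. The group $K_1$ near the zero section

In Sections 4.2–4.4 the line bundle $L$ is ample. Let
$$X_m=\operatorname{Spec}_X\bigoplus_{0\leq j<m}L^j\subset Y$$
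be the infinitesimal neighbourhoods of the zero section $X_1=X$. Put $R=H^0(Y,\mathcal O_Y)=\bigoplus_jH^0(X,L^j)w^j$. For an element
$$a=1+a_1w+\dots+a_rw^r\in R\tag{4.3}$$
let $Y_a\subset Y$ be the open set where $a\neq0$. It contains every $X_m$.

A Higgs bundle $(E,\phi)$ gives an endomorphism $w\phi$ of $\nu^*E$ on $Y$. When $1-w\phi$ is invertible on $Y_a$, we write $[1-w\phi]\in K_1(Y_a)$ for its class.

**Proposition 4.1.** *The group $K_1(Y_a)$ is generated by $\nu^*K_1(X)$ and the classes $[1-w\phi]$.*

*Proof.* Let $D_a\subset Y$ be the divisor of $a$. Since $Y$ is regular, Quillen's localization and homotopy invariance theorems [Q] give an exact sequence
$$K_1(X)\cong K_1(Y)\to K_1(Y_a)\xrightarrow{\ \partial\ }G_0(D_a).$$
The divisor $D_a$ misses the zero section of $Y$. Under $zw=1$ it is the open subscheme $z\neq0$ of the spectral divisor $Z$ given by (2.3). So $G_0(Z)\to G_0(D_a)$ is onto. By Lemma 2.4(1), the group $G_0(D_a)$ is then generated by the classes of the sheaves $F|_{D_a}$, where $F$ is coherent on $Z$ and $E=\nu_*F$ is locally free.

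Let $\phi$ be the Higgs field of such an $E$. Along the zero section of $Y$, the map $1-w\phi$ is the identity. Away from the zero section, (2.2) shows that it is injective with cokernel $F|_{D_a}$. Thus
$$0\to\nu^*E\xrightarrow{\ 1-w\phi\ }\nu^*E\to F|_{D_a}\to0$$
is exact on $Y$. Hence $1-w\phi$ is invertible on $Y_a$, and $\partial[1-w\phi]=\pm[F|_{D_a}]$. These boundaries generate $G_0(D_a)$, so the proposition follows from the exact sequence. ∎

The next step is the one that needs ampleness. It uses the following theorem.

**Descent for blow-ups** [KST, Theorem A]. *Let $\widetilde S\to S$ be a proper morphism of noetherian schemes which is an isomorphism outside a closed subscheme $T\subset S$. Let $T_j$ be the infinitesimal neighbourhoods of $T$ and $\widetilde T_j$ their preimages. Then there is a long exact sequence of pro-abelian groups*
$$\cdots\to K_i(S)\to K_i(\widetilde S)\oplus\{K_i(T_j)\}_j\to\{K_i(\widetilde T_j)\}_j\to K_{i-1}(S)\to\cdots.$$

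**Proposition 4.2.** *There is an $m\geq2$ with the following property. For every $y_m\in K_1(X_m)$ there are an element $a$ as in (4.3) and a class $y\in K_1(Y_a)$ such that $y|_{X_2}=y_m|_{X_2}$.*

*Proof.* Since $L$ is ample, $R$ is finitely generated. The morphism $Y\to\operatorname{Spec}R$ is proper, contracts the zero section to the vertex $\mathfrak m=R_{>0}$, and is an isomorphism elsewhere.

Apply the descent theorem to $S=\operatorname{Spec}R_{\mathfrak m}$, its closed point $T$, and $\widetilde S=Y\times_{\operatorname{Spec}R}S$. The rank shows that $K_0(S)=\mathbb Z$ injects into $K_0(\widetilde S)$. Hence
$$K_1(\widetilde S)\oplus\{K_1(T_j)\}_j\to\{K_1(\widetilde T_j)\}_j$$
is an epimorphism of pro-groups.

The group $K_1(T_j)=(R/\mathfrak m^j)^\times$ is a quotient of $K_1(S)$. Its image in $K_1(\widetilde T_j)$ is therefore contained in that of $K_1(\widetilde S)$. Moreover, the systems $\{\widetilde T_j\}$ and $\{X_m\}$ are cofinal in each other. It follows that the cokernels of $K_1(\widetilde S)\to K_1(X_m)$ form a zero pro-group.

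Thus, for some $m$, the image of $K_1(X_m)$ in $K_1(X_2)$ lies in the image of $K_1(\widetilde S)$. Finally, $K_1(\widetilde S)=\varinjlim_aK_1(Y_a)$. ∎

### 4.3. The linear term of the Dennis trace

In this section and the next, Hochschild homology $HH_*$ and negative cyclic homology $HN_*$ are taken **over $\mathbb Q$**. We recall three standard facts for a quasi-projective $k$-scheme $T$.

**(a)** The groups $HH_*(T)$, with Connes' operator $B$ and their $H^0(T,\mathcal O_T)$-module structure, can be computed either from the dg category $\operatorname{Perf}(T)$ or as the hypercohomology of the sheafified Hochschild complex of $\mathcal O_T$ [Ke2]. A dg functor induces a map on $HH_*$, and this map is additive in short exact sequences of the defining bimodules [Ke1]. The operator $B:HH_0\to HH_1$ and the Dennis trace $\mathrm D:K_1\to HH_1$ commute with dg functors. Both factor naturally through $HN_1\to HH_1$.

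**(b)** The formula $f_0[f_1|\dots|f_p]\mapsto\frac1{p!}f_0\,df_1\cdots df_p$ defines natural $H^0(T,\mathcal O_T)$-linear maps
$$\mu:HH_i(T)\to\bigoplus_pH^p(T,\Omega^{p+i}_{T/\mathbb Q})$$
which carry $B$ to the de Rham differential [Lod, §2.3]. If $T$ is smooth over $k$, they are isomorphisms. This is the Hochschild–Kostant–Rosenberg theorem, which applies because the local rings of $T$ are filtered colimits of smooth $\mathbb Q$-algebras.

**(c)** If $T'\subset T$ is defined by a nilpotent ideal, the square formed by the Chern characters $K(T)\to HN(T)$ and $K(T')\to HN(T')$ is homotopy cartesian. This is Goodwillie's theorem [Go], in the form for schemes given in [CHSW, §4].

Let $\ell$ be a local generator of $L$, and let $u=w\ell$ be the corresponding fibre coordinate on $Y$. On $X_2$ we have $u^2=0$ and $u\,du=0$. A local section of $\Omega^{p+1}_{X_2/k}$ can therefore be written uniquely as
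$$\alpha_0+u\alpha_1+du\wedge\beta,$$
where $\alpha_0,\alpha_1,\beta$ are forms on $X$. The element $\beta\otimes\ell$ does not depend on $\ell$. This defines a map of sheaves $\Omega^{p+1}_{X_2/k}\to\Omega^p_X\otimes L$. Composing $\mu$, the passage to forms over $k$, and this map, we obtain
$$\lambda:HH_1(X_2)\to\mathsf H(X,L).$$

The map $\lambda$ commutes with pullback along morphisms $X'\to X$, and it vanishes on $\nu^*HH_1(X)$.

For $\gamma\in\bigoplus_pH^p(X,\Omega^p_{X/\mathbb Q}\otimes L)$, let $\bar\gamma$ be its image in $\mathsf H(X,L)$, and put
$$\widetilde\gamma=\mu^{-1}(w\cdot\nu^*\gamma)\in HH_0(Y).$$
Since $d(u\alpha)=du\wedge\alpha+u\,d\alpha$, fact (b) gives
$$\lambda\big(B\widetilde\gamma|_{X_2}\big)=\bar\gamma.\tag{4.4}$$
Conventions for hypercohomology may introduce a sign depending only on $p$ here. We absorb it into the definition of $\lambda$.

**Proposition 4.3.** *For every Higgs bundle $(E,\phi)$, the class $\lambda\mathrm D\big([1-w\phi]|_{X_2}\big)$ is algebraic.*

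*Proof.* Let $t$ act on $\nu^*E$ by $w\phi$. Tensoring with this bimodule defines a dg functor $\Phi:\operatorname{Perf}(\mathbb Q[t])\to\operatorname{Perf}(Y)$. Put $\tau=\Phi_*(t)\in HH_0(Y)$, where $t$ is regarded as an element of $HH_0(\mathbb Q[t])$. This is the class of the endomorphism $w\phi$.

After restriction to $X_2$, the functor $\Phi$ factors through $\operatorname{Perf}(\mathbb Q[t]/t^2)$, and it sends the unit $1-t$ to $[1-w\phi]$. In $HH_1(\mathbb Q[t]/t^2)$ we have
$$\mathrm D(1-t)=-\frac{dt}{1-t}=-dt=-B(t).$$
By (a), $\mathrm D([1-w\phi]|_{X_2})=-B\tau|_{X_2}$. So we must show that $\lambda(B\tau|_{X_2})$ is algebraic.

By Lemmas 2.3 and 2.1(1), we may assume that $E$ has an invariant filtration with line bundles $M_i$ as graded pieces. Let $s_i\in H^0(X,L)$ be the induced Higgs fields. Additivity gives
$$\tau=\sum_i ws_i\cdot\nu^*e(M_i),$$
where $e(M)\in HH_0(X)$ is the class of $\operatorname{id}_M$. Hence $\tau=\widetilde\gamma$ for $\gamma=\sum_is_i\,\mu(e(M_i))$. By (4.4),
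$$\lambda(B\tau|_{X_2})=\sum_is_i\cdot c(M_i),$$
where $c(M)$ is the image of $\mu(e(M))$ in $\bigoplus_pH^p(X,\Omega^p_X)$.

Write $M=H_1\otimes H_2^{-1}$ with $H_1,H_2$ very ample. Then $M$ is pulled back from a product of two projective spaces, and so is $c(M)$. The Hodge cohomology of that product is generated by the two hyperplane classes. Therefore $c(M)$ is a polynomial in $c_1(H_1)$ and $c_1(H_2)$, and Lemma 2.1(2) applies. ∎

### 4.4. Proof of Theorem 3.1(2)

By part (1), it suffices to show that $\bar\gamma$ is algebraic for every $\gamma\in\bigoplus_pH^p(X,\Omega^p_{X/\mathbb Q}\otimes L)$.

Let $b\in HN_1(Y)$ be the natural lift of $B\widetilde\gamma$. Since $w$ vanishes on the zero section, $\widetilde\gamma|_X=0$, and hence $b|_X=0$.

Choose $m$ as in Proposition 4.2. By (c), the sequence
$$K_1(X_m)\to K_1(X)\oplus HN_1(X_m)\to HN_1(X)$$
is exact. The pair $(0,b|_{X_m})$ therefore comes from some $y_m\in K_1(X_m)$, which satisfies $\mathrm D(y_m)=B\widetilde\gamma|_{X_m}$.

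By Propositions 4.2 and 4.1, there are $y_0\in K_1(X)$, Higgs bundles $(E_i,\phi_i)$ and integers $n_i$ such that
$$y_m|_{X_2}=\nu^*y_0+\sum_in_i[1-w\phi_i]|_{X_2}.$$
Apply $\lambda\mathrm D$. The left side gives $\bar\gamma$ by (4.4). The first term on the right gives $0$, and the remaining terms give algebraic classes by Proposition 4.3. ∎

### 4.5. Proof of Theorem 3.3

Under the Hochschild–Kostant–Rosenberg isomorphism, a class in $H^{n-p}(X,\wedge^pT_X)$ acts on $E$ by contraction with $\operatorname{at}(E)^p$, up to a nonzero constant independent of $E$ [C1, BF]. Hence, for $\phi:E\to E\otimes\omega_X$,
$$\int_X\operatorname{tr}(\phi\circ\xi_E)=\sum_pc_p\int_X\operatorname{ch}_p(E,\phi)\cup\eta_{n-p}$$
with nonzero constants $c_p$. By Serre duality, $\xi_E=0$ exactly when the left side vanishes for all $\phi$.

By Theorem 3.1(1), the classes $\operatorname{ch}(E,\phi)$ fill the graded space $\mathsf A(X,\omega_X)$, whether $E$ runs over complexes or only over vector bundles. Conditions 1 and 2 are therefore both equivalent to $\eta_{n-p}\perp\mathsf A^p(X,\omega_X)$ for all $p$. By (2.1), this is condition 3.

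If $\omega_X$ is trivial, $\mathsf A(X,\omega_X)$ is the span of the cycle classes. If $\omega_X$ is ample, it equals $\mathsf Q(X,\omega_X)$ by Theorem 3.1(2). If in addition $X$ is defined over $\overline{\mathbb Q}$, no nonzero $\xi$ satisfies condition 2. Since $HH^n(X)$ is finite-dimensional, finitely many vector bundles then detect all its nonzero elements, and we take their direct sum. ∎

## Appendix A. Examples and applications

### A.1. Application: first-order deformations of surfaces

Let $X$ be a surface, and let $X_\xi$ be the deformation over $k[\varepsilon]/\varepsilon^2$ with class $\xi\in H^1(X,T_X)$. A perfect complex $E$ extends to $X_\xi$ if and only if $\xi_E=0$ [HT]. We say that a morphism from a smooth projective curve $C$ *extends* if it extends to a morphism to $X_\xi$ from some first-order deformation of $C$.

For K3 and abelian surfaces, Theorem 3.3 says that all perfect complexes extend to $X_\xi$ as soon as all line bundles do. For ample $\omega_X$ the answer is arithmetic.

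A derivation $\delta$ of $k$ gives a class $\operatorname{ks}(\delta)\in H^1(X,T_X)$, obtained by pushing out (3.1) along $\delta:\Omega^1_{k/\mathbb Q}\to k$. Up to sign, this is the class of the base change of $X$ along $1+\varepsilon\delta:k\to k[\varepsilon]/\varepsilon^2$.

**Theorem A.1.** *Let $X$ be a smooth projective surface with ample canonical bundle. For $\xi\in H^1(X,T_X)$ the following are equivalent:*

1. *every vector bundle on $X$ extends to $X_\xi$;*
2. *every morphism from a smooth projective curve to $X$ extends to $X_\xi$;*
3. *$\xi=\operatorname{ks}(\delta)$ for some derivation $\delta$ of $k$.*

*Proof.* Condition 3 implies the other two by base change.

By (3.1), the space $\mathsf Q^1(X,\omega_X)$ is the kernel of the connecting map
$$H^1(X,\Omega^1_X\otimes\omega_X)\to\Omega^1_{k/\mathbb Q}\otimes_kH^2(X,\omega_X)=\Omega^1_{k/\mathbb Q}.$$
The transpose of this map is $\pm\operatorname{ks}$. Condition 3 therefore says that $\xi$ annihilates $\mathsf Q^1(X,\omega_X)=\mathsf A^1(X,\omega_X)$. By Theorem 3.3, this follows from condition 1.

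Now assume condition 2, and let $\pi:C\to X$ be a morphism from a smooth projective curve. Since $\pi$ extends, the image of $\xi$ in $H^1(C,\pi^*T_X)$ comes from $H^1(C,T_C)$. The composite
$$T_C\to\pi^*T_X\cong\pi^*(\Omega^1_X\otimes\omega_X^{-1})\to\Omega^1_C\otimes\pi^*\omega_X^{-1}$$
is zero, because it is an alternating form on a line bundle. So $\xi$, viewed in $\mathsf H^1(X,\omega_X^{-1})$, pulls back to zero on every curve. By (2.1) it annihilates $\mathsf A^1(X,\omega_X)$. ∎

For the quintic of the Introduction, the map $\operatorname{ks}$ is onto, and so $\mathsf A^1(X,\omega_X)=0$. At the other extreme we obtain a criterion in the spirit of Belyi's theorem. Earlier criteria for surfaces, using branched covers and Lefschetz pencils, are given in [Pa, GD].

**Corollary A.2.** *A smooth projective surface $X$ with ample canonical bundle is defined over $\overline{\mathbb Q}$ if and only if it contains a reduced curve whose normalization map extends to no $X_\xi$ with $\xi\neq0$.*

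*Proof.* Suppose that $X$ is defined over $\overline{\mathbb Q}$. By Corollary 3.2, each nonzero $\xi\in\mathsf H^1(X,\omega_X^{-1})$ has nonzero pullback to some curve, and hence to the normalization of its image. As this space is finite-dimensional, finitely many irreducible curves in $X$ suffice for all $\xi$. By the last paragraph of the preceding proof, their union has the required property.

Conversely, if such a curve exists, then $\operatorname{ks}=0$ by Theorem A.1. Smooth surfaces with ample canonical bundle form a Deligne–Mumford stack locally of finite type over $\mathbb Q$. Represent $X$ by a $k$-point of an affine étale chart. Up to sign, $\operatorname{ks}(\delta)$ is the tangent vector obtained by applying $\delta$ to the coordinates of this point. The coordinates are thus killed by all derivations of $k$, so they are algebraic numbers. ∎

### A.2. Application: cycles with small poles

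Corollary 3.2 also has a consequence for ordinary Hodge cohomology. If $n=2q$ and $D$ is a smooth ample divisor, every class in $H^q(X,\Omega^q_X)$ that is primitive with respect to $D$ lifts to $H^q(X,\Omega^q_X(\log D)(-D))$. Such a class may integrate to zero over every subvariety. Over $\overline{\mathbb Q}$, it is nevertheless detected by functions with arbitrarily small poles along $D$.

**Corollary A.3.** *Let $X$ and a smooth ample divisor $D\subset X$ be defined over $\overline{\mathbb Q}$. Let $\eta\in H^q(X,\Omega^q_X(\log D)(-D))$ be nonzero, and let $r\geq2$. Then there are a smooth projective variety $W$ of dimension $q$, a morphism $\pi:W\to X$ with $\pi(W)\not\subset D$, and a rational function $s$ on $W$, such that $s\cdot\pi^*$ maps $\Omega^q_X(\log D)(-D)$ into $\Omega^q_W$ and*
$$\operatorname{div}(s)+\tfrac1r\pi^*D\geq0,\qquad\int_Ws\cdot\pi^*\eta\neq0.$$

*Proof.* By Kawamata's covering lemma [La, Proposition 4.1.12], there is a finite cover $g:X'\to X$ over $\overline{\mathbb Q}$ with $g^*D=rD'$, where $X'$ and $D'$ are smooth. Pullback by $g$ maps $\Omega^q_X(\log D)(-D)$ into the first of the sheaves
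$$\Omega^q_{X'}(\log D')(-rD')\subset\Omega^q_{X'}(-D')\subset\Omega^q_{X'}(\log D')(-D').$$
The class $g^*\eta$ is nonzero in the cohomology of the last sheaf, since $g^*$ multiplies the perfect pairing with $H^{n-q}(X,\Omega^{n-q}_X(\log D))$ by $\deg g$. It is therefore nonzero in $\mathsf H^q(X',L^{-1})$, where $L=\mathcal O(D')$ is ample.

By Corollary 3.2 there are $\pi':W\to X'$ and $s\in H^0(W,\pi'^*L)$ with $\int_Ws\cdot\pi'^*g^*\eta\neq0$. Since $r\geq2$, the first sheaf maps to zero in $\Omega^q_{D'}\otimes L^{-1}$, so $\pi'(W)\not\subset D'$. Thus $s$ is a rational function with poles bounded by $\pi'^*D'$, and we take $\pi=g\pi'$. ∎

## Appendix B. Proofs of intermediate results

**Proof of Lemma 2.1.** (1) Let $g_*$ be the Serre transpose of $g^*$. Then $g_*\pi_*(s)=(g\pi)_*(s)$, so $g_*$ preserves algebraic classes. Moreover $g_*g^*=\deg g$.

(2) By Bertini's theorem, a product of $p\leq n$ very ample classes is the class of a smooth complete intersection $i:W\to X$, possibly disconnected. Its product with $s$ is $\pm i_*(s|_W)$ by the projection formula. ∎

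**Proof of Lemma 2.2.** Choose an affine open cover $\{U_\alpha\}$ and connections $\nabla_\alpha$ on all the bundles involved.

In (1), the Atiyah class is represented by a Čech cocycle with two components. The component $\nabla_\beta-\nabla_\alpha$ preserves the degree in $E^\bullet$, and the component $[\nabla_\alpha,d_E]$ raises it by one. Since $\phi$ preserves the degree, every term involving the second component has zero supertrace. The remaining terms give the alternating sum.

In (2), choose the connections to preserve the filtration. All the matrices are then block triangular, and the trace involves only their diagonal blocks. ∎

**Proof of Lemma 2.3.** The complete flags with $\phi(E_i)\subset E_i\otimes L$ form a closed subscheme of the flag bundle of $E$. It surjects onto $X$, because a matrix over an algebraically closed field can be put in triangular form. Take a closed point of its generic fibre, and let $X'$ be a projective resolution of the closure of that point. ∎

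**Proof of Lemma 2.4.** (1) The scheme $Z$ is projective, so the object has a bounded above resolution by vector bundles on $Z$. Their direct images are locally free, since $Z\to X$ is finite and flat. Apply the canonical truncation far to the left. The direct image of the new leftmost term is a high syzygy on the smooth variety $X$, so it is locally free as well.

(2) Let $(E,\phi)$ be a Higgs complex, and let $F\in D^b(N)$ be the cone of
$$z-\phi:\nu^*(E\otimes L^{-1})\to\nu^*E.$$
By (2.2), the sheaf $\mathcal H^i(F)$ corresponds to $(\mathcal H^i(E),\mathcal H^i(\phi))$. Hence the map $E\to\nu_*F$ adjoint to $\nu^*E\to F$ is an isomorphism. It carries $\phi$ to multiplication by $z$, because the composite of $z-\phi$ with $\nu^*E\to F$ is zero. The support $\Sigma$ of $F$ is finite over $X$.

We claim that $\Sigma$ lies in a spectral divisor. Being complete, $\Sigma$ is closed in the $\mathbb P^1$-bundle $N\cup Y$. So $\Sigma\cap Y$ is closed in $Y$, and it misses the zero section of $Y$.

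Choose sections $b_0,\dots,b_l$ generating some positive power $L^e$. The morphism
$$\beta=(b_0w^e,\dots,b_lw^e):Y\to\mathbb A^{l+1}$$
is proper, since it factors through a finite morphism to $X\times\mathbb A^{l+1}$. As a set, its fibre over $0$ is the zero section. Thus $\beta(\Sigma\cap Y)$ is closed and does not contain $0$, and some polynomial with constant term $1$ vanishes on it. The pullback of this polynomial has the form $1+a_1w+\dots+a_rw^r$. Then $z^{r+1}+a_1z^r+\dots+a_rz$ vanishes on $\Sigma$, which proves the claim.

A bounded coherent complex whose cohomology is supported on a closed subscheme is the direct image of a bounded coherent complex on some infinitesimal neighbourhood of that subscheme [Ro, Lemma 7.40]. Multiples of spectral divisors are spectral, so $F$ comes from a spectral divisor. Now apply (1) and push forward to $X$. ∎
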